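# A short proof of the triangle-area bound for the surface tension of hives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gangopadhyay and Narayanan bounded the minimum surface tension integral of a continuum hive from below, in terms of the area of the triangle whose sides are the $L^2$ norms of the three boundary spectra. They also showed that semicircular spectra attain the bound. We give a short proof of both statements. Like theirs, it starts from the large deviation theorem of Narayanan and Sheffield. The rest is a comparison of one set of Hermitian matrices with a Euclidean ball. The argument gives a slightly stronger inequality, which lowers the constant in their upper bound on $\exp(-\sigma)$ from $e^5/36$ to $e^{5/2}/3$.

## 1. Introduction

The randomized Horn problem concerns the spectrum of $X+Y$, where $X$ and $Y$ are independent, unitarily invariant Hermitian matrices with prescribed spectra. Narayanan and Sheffield [NS] expressed its large deviations through a surface tension $\sigma$ for the hives of Knutson and Tao [KT]. No formula for $\sigma$ is known. Gangopadhyay and Narayanan [GN] nevertheless found an explicit lower bound for the associated variational problem, sharp for semicircular boundary data.

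In this paper we derive their result from the following observation. The matrices $X$, $Y$ and $X+Y$ form a triangle in a Euclidean space of dimension $n^2$, and the three spectra determine its side lengths. Once the base is fixed, the apex lies in a ball whose radius is the altitude of the triangle. Comparing volumes gives the inequality. For semicircular spectra most points of this ball are admissible apexes, which gives equality.

### 1.1 Hives

A *profile* is a bounded function $f:[0,1]\to\mathbb R$ that has integral zero and is strongly decreasing, meaning that $f(x)+\delta x$ is nonincreasing for some $\delta>0$. The zero integral is the standing convention of [GN] and [NS]. We write $\|f\|$ for the $L^2$ norm and put
$$f_n(i)=n^2\int_{(i-1)/n}^{i/n}f(x)\,dx,\qquad 1\le i\le n.$$
Two examples are $\tau(x)=\frac12-x$ and the decreasing quantile function $\lambda^{\rm cl}$ of the semicircle law $\frac1{2\pi}\sqrt{4-x^2}\,dx$. They satisfy $\|\tau\|^2=\frac1{12}$ and $\|\lambda^{\rm cl}\|=1$.

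Let $T=\{(x,y):0\le x\le y\le1\}$. A *continuum hive* is a continuous function $h$ on $T$ for which the three components of
$$\nabla^2h=\big(\partial_x(\partial_x+\partial_y)h,\ -\partial_x\partial_yh,\ \partial_y(\partial_x+\partial_y)h\big)$$
are nonpositive measures. Given profiles $\lambda,\mu,\nu$, the set $H(\lambda,\mu;\nu)$ consists of the continuum hives with
$$h(0,x)=\int_0^x\lambda,\qquad h(x,1)=\int_0^x\mu,\qquad h(x,x)=\int_0^x\nu .$$

### 1.2 Surface tension of hives

Let $\sigma$ be the surface tension of [NS], a symmetric convex function on $(0,\infty)^3$. As in [GN], $\mathrm{Leb}_2$ is twice Lebesgue measure, so that $T$ has mass one. Set
$$\mathcal E(h)=\int_T\sigma\big(-(\nabla^2h)_{ac}\big)\,d\mathrm{Leb}_2,\qquad S(\lambda,\mu;\nu)=\inf_{h\in H(\lambda,\mu;\nu)}\mathcal E(h),$$
where $ac$ denotes the absolutely continuous part and $\inf\emptyset=+\infty$. With $V_n(x)=\prod_{i<j}(x_i-x_j)$, define
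$$\ln V(f)=\lim_{n\to\infty}\frac2{n^2}\ln\frac{V_n(f_n)}{V_n(\tau_n)},\qquad I=\ln\frac{V(\lambda)V(\mu)}{V(\nu)}+S(\lambda,\mu;\nu).\tag{1.1}$$

Write $\operatorname{spec}A$ for the vector of eigenvalues of $A$ in nonincreasing order. For a vector $v$ with zero sum, let $\|v\|_I=\max_k|v_1+\dots+v_k|$. The following theorem, which is also the starting point of [GN], is our only input about hives.

**Theorem 1** (Narayanan–Sheffield [NS, Theorem 9 and Lemma 47]). *Let $\lambda,\mu,\nu$ be profiles, let $U$ be a Haar unitary matrix, and let $Z_n=\operatorname{diag}(\lambda_n)+U\operatorname{diag}(\mu_n)U^*$. Then*
$$\lim_{\epsilon\to0}\lim_{n\to\infty}\frac2{n^2}\ln\mathbb P\big[\|\operatorname{spec}Z_n-\nu_n\|_I<\epsilon n^2\big]=-I.$$

### 1.3 Main results of this paper

For a profile $f$, put
$$r(f)=e^{-5/4}V(f).$$
Lemma 2 below shows that $r(f)\le\|f\|$.

**Theorem 2.** *Let $\lambda,\mu,\nu$ be profiles whose $L^2$ norms $\sigma_\lambda,\sigma_\mu,\sigma_\nu$ are the sides of a triangle of area $\Delta>0$. Put*
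$$L=\ln V(\lambda)+\ln V(\mu)+\ln V(\nu)-5-\ln(4\Delta^2).$$
*Then*
$$S(\lambda,\mu;\nu)\ \ge\ L+2\ln\frac{\sigma_\lambda}{r(\lambda)}\ \ge\ L.\tag{1.2}$$
*If $(\lambda,\mu,\nu)=(\sigma_\lambda\lambda^{\rm cl},\sigma_\mu\lambda^{\rm cl},\sigma_\nu\lambda^{\rm cl})$, both inequalities are equalities.*

The inequality $S\ge L$ and its equality case are the first main theorem of [GN] (Theorem 3 there). Their second main theorem follows, with a better constant. Let $\Upsilon\ge0$ be the defect introduced in [GN], whose definition we recall in Section 4.

**Theorem 3.** *For $s\in(0,\infty)^3$, let*
$$R(s)=\frac{(s_0+s_1+s_2)s_0s_1s_2}{(s_0+s_1)(s_1+s_2)(s_2+s_0)}.$$
*Then*
$$e^{5/4-\Upsilon(s)}R(s)\ \le\ e^{-\sigma(s)}\ \le\ \frac{e^{5/2}}3R(s).$$

Here $e^{5/2}/3\approx4.061$, whereas the constant in [GN] is $e^5/36\approx4.123$.

### 1.4 Earlier work and organisation

The only earlier proof we know is the one in [GN]. It evaluates a Gaussian integral over triply augmented hives, with an imaginary parameter when the triangle is obtuse, and applies a maximum entropy principle. Its equality case uses eigenvalue rigidity, Fradelizi's theorem on log-concave densities, and perturbations of hive polytopes. None of these steps is needed here. We do take from [GN] the idea of a Gaussian comparison, the coupling of nearby spectra through a common unitary matrix, and the test hives of Section 4.

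Our viewpoint is that of Voiculescu's microstates [V]. Lemma 2 contains one half of his formula for the free entropy of a single variable, and the ordered perturbation in its proof comes from Ben Arous and Guionnet [BG]. Lemma 3 is an elementary version of the relation between free entropy and orbital free entropy found by Hiai, Miyamoto and Ueda [HMU, Theorem 2.6]. Subtracting from one matrix its projection on the other is the usual device for bounding entropy by covariance. In related work, [BGH] bounds the Horn rate function by spherical integrals, and [N] builds GUE hive laws from deformed GUE matrices in the right-angled and obtuse cases.

The paper has three further sections.

1. Section 2 estimates the volume of the set of matrices with a given approximate spectrum.
2. Section 3 writes the Horn probability as a ratio of volumes and compares the numerator with a ball.
3. Section 4 deduces Theorems 2 and 3.

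## 2. A volume estimate

Let $\mathcal H_n$ be the space of $n\times n$ Hermitian matrices, with the Euclidean norm $\|A\|^2=\frac1n\operatorname{Tr}A^2$. We scale Lebesgue measure on $\mathcal H_n$ so that a ball of radius $\rho$ has volume $\rho^{n^2}$, and denote it by $\operatorname{vol}$. Let $\operatorname{sp}A$ be the step function equal to the $i$th largest eigenvalue of $A$ on $(\frac{i-1}n,\frac in]$. Thus $\|\operatorname{sp}A\|=\|A\|$.

We use three classical facts; see [AGZ, Chapter 2], and [HMU, (1.1)] for the constant in (b).

**(a) Hoffman–Wielandt inequality.** $\|\operatorname{sp}A-\operatorname{sp}B\|\le\|A-B\|$.

**(b) Weyl's integration formula.** For a Borel set $E\subset\{x_1\ge\dots\ge x_n\}$,
$$\operatorname{vol}\{A:\operatorname{spec}A\in E\}=c_n\int_EV_n(x)^2dx,\qquad c_n=\frac{(2\pi)^{n(n-1)/2}}{V_n(\tau_n)}\cdot\frac{\Gamma(1+n^2/2)}{(\pi n)^{n^2/2}}.$$
The last factor is our scaling of the volume.

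**(c) Wigner's theorem.** Let $G$ be the GUE matrix with density proportional to $e^{-n^2\|G\|^2/2}$. Then $\|G\|\to1$ and $\|\operatorname{sp}G-\lambda^{\rm cl}\|\to0$ in probability.

The form (c) follows from the usual one. Weak convergence of measures gives almost everywhere convergence of quantile functions, and convergence of the norms upgrades this to $L^2$.

For a profile $f$, let $\bar f_n$ be the step function with values $f_n(i)/n$. It converges to $f$ almost everywhere and in $L^2$. We first recall the standard evaluation of $V$.

**Lemma 1.** *For every profile $f$,*
$$\frac2{n^2}\ln V_n(f_n/n)\longrightarrow\Sigma(f):=\int_0^1\!\!\int_0^1\ln|f(x)-f(y)|\,dx\,dy .$$
*Moreover $\ln V(f)=\Sigma(f)+\frac32$, and $r(c\lambda^{\rm cl})=c$ for $c>0$.*

*Proof.* The left side is the integral of $\ln|\bar f_n(x)-\bar f_n(y)|$ over pairs $x,y$ lying in different cells $i\ne j$. For such pairs,
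$$\tfrac\delta2|x-y|\le\delta\,\tfrac{|i-j|}n\le|\bar f_n(x)-\bar f_n(y)|\le2\|f\|_\infty ,$$
so dominated convergence applies. Since $\Sigma(\tau)=-\frac32$, the formula for $V$ follows.

Substituting $2\cos\theta$ turns the semicircle law into $\frac1\pi(1-\cos2\theta)\,d\theta$ on $[0,\pi]$. Integrate the $L^2$ expansion
$$\ln|2\cos\theta-2\cos\theta'|=-\sum_{k\ge1}\tfrac2k\cos k\theta\cos k\theta'$$
against this law in both variables. Only $k=2$ contributes, so $\Sigma(\lambda^{\rm cl})=-\frac14$. Hence $V(c\lambda^{\rm cl})=ce^{5/4}$. ∎

Define
$$\Omega_\epsilon(f)=\{A\in\mathcal H_n:\|\operatorname{sp}A-f\|<\epsilon\}.$$

**Lemma 2.** *For every profile $f$ and every $\epsilon>0$,*
$$\operatorname{vol}\Omega_\epsilon(f)\le(\|f\|+\epsilon)^{n^2}\qquad\text{and}\qquad\liminf_{n\to\infty}\big(\operatorname{vol}\Omega_\epsilon(f)\big)^{1/n^2}\ge r(f).$$
*In particular $r(f)\le\|f\|$.*

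*Proof.* The set $\Omega_\epsilon(f)$ lies in the ball of radius $\|f\|+\epsilon$ about the origin. This is the first bound.

For large $n$, the set contains every matrix with spectrum $f_n/n+y$, where $\epsilon/2\ge y_1\ge\dots\ge y_n\ge0$. Adding such a vector $y$ does not shrink any eigenvalue gap, so (b) gives
$$\operatorname{vol}\Omega_\epsilon(f)\ge c_n\,V_n(f_n/n)^2\,\frac{(\epsilon/2)^n}{n!}.$$
Take $n^2$-th roots. The last factor tends to $1$, and the middle factor tends to $e^{-3/2}V(f)$ by Lemma 1. The same lemma gives $V_n(\tau_n)^{1/n^2}\sim e^{-3/4}\sqrt n$, and Stirling's formula gives $\Gamma(1+n^2/2)^{1/n^2}\sim n/\sqrt{2e}$. Therefore $c_n^{1/n^2}\to e^{1/4}$, and the product tends to $e^{-5/4}V(f)=r(f)$. ∎

## 3. Bounds on the Horn probability

Fix $\lambda,\mu,\nu$ as in Theorem 2. Let $A_n=\frac1n\operatorname{diag}(\lambda_n)$ and $B_n=\frac1n\operatorname{diag}(\mu_n)$, and put
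$$p_n(\epsilon)=\mathbb P\big[A_n+UB_nU^*\in\Omega_\epsilon(\nu)\big].$$
Theorem 1 can be rewritten as
$$e^{-I/2}=\lim_{\epsilon\to0}\limsup_{n\to\infty}p_n(\epsilon)^{1/n^2}.\tag{3.1}$$

To see this, let $u=\operatorname{sp}(Z_n/n)-\bar\nu_n$ and $F(x)=\int_0^xu$. Then $\|F\|_\infty=n^{-2}\|\operatorname{spec}Z_n-\nu_n\|_I$ and $F(0)=F(1)=0$. The function $u$ is a difference of two uniformly bounded monotone functions, so its total variation is at most a constant $M$ independent of $n$. Integration by parts gives
$$\|F\|_\infty\le\|u\|_{L^1}\le\|u\|\le(M\|F\|_\infty)^{1/2}.$$
Since $\bar\nu_n\to\nu$ in $L^2$, this proves (3.1). (Sorting $v$ in the definition of $\|v\|_I$, as in [GN], gives half the $\ell^1$ norm. The same chain of inequalities covers that version.)

### 3.1 A ratio of volumes

For $A\in\mathcal H_n$, let
$$K_\epsilon(A)=\{B\in\Omega_\epsilon(\mu):A+B\in\Omega_{5\epsilon}(\nu)\}.$$

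**Lemma 3.** *Fix $\epsilon>0$. For all large $n$ and every $A\in\Omega_\epsilon(\lambda)$,*
$$p_n(\epsilon)\le\frac{\operatorname{vol}K_\epsilon(A)}{\operatorname{vol}\Omega_\epsilon(\mu)}\le p_n(9\epsilon).$$

*Proof.* Take $n$ so large that $A_n\in\Omega_\epsilon(\lambda)$ and $B_n\in\Omega_\epsilon(\mu)$. The middle term is the probability that $A+B\in\Omega_{5\epsilon}(\nu)$ when $B$ is uniform in $\Omega_\epsilon(\mu)$.

The law of $B$ is unitarily invariant. We may therefore assume that $A$ is diagonal with nonincreasing entries. We may also write $B=UDU^*$, where $D$ is diagonal with nonincreasing entries and $U$ is Haar and independent of $D$. Then $\|A-A_n\|<2\epsilon$ and $\|D-B_n\|<2\epsilon$. By (a),
$$\|\operatorname{sp}(A+B)-\operatorname{sp}(A_n+UB_nU^*)\|<4\epsilon ,$$
and both inequalities follow. ∎

### 3.2 Comparison with a ball

Place the triangle in the plane with vertices $(-\sigma_\lambda,0)$, $(0,0)$ and $(t\sigma_\lambda,\eta)$, where $t\in\mathbb R$ and $\eta>0$ is the altitude. Thus
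$$\sigma_\mu^2=t^2\sigma_\lambda^2+\eta^2,\qquad\sigma_\nu^2=(1+t)^2\sigma_\lambda^2+\eta^2,\qquad2\Delta=\sigma_\lambda\eta.\tag{3.2}$$
Acute and obtuse triangles need no separate treatment.

**Proposition 1.** $e^{-I/2}\le\eta/r(\mu)$.

*Proof.* In any Euclidean space,
$$\|B-tA\|^2=t(1+t)\|A\|^2+(1+t)\|B\|^2-t\|A+B\|^2 .$$
By (3.2), the right side equals $\eta^2$ when the three norms are $\sigma_\lambda,\sigma_\mu,\sigma_\nu$.

Let $\epsilon\le1$, $A\in\Omega_\epsilon(\lambda)$ and $B\in K_\epsilon(A)$. The three norms are then within $5\epsilon$ of these values. So $K_\epsilon(A)$ lies in the ball of radius $\sqrt{\eta^2+C\epsilon}$ about $tA$, where $C$ depends only on the triangle. Lemmas 3 and 2 give
$$\limsup_{n\to\infty}p_n(\epsilon)^{1/n^2}\le\frac{\sqrt{\eta^2+C\epsilon}}{r(\mu)}.$$
Let $\epsilon\to0$ and use (3.1). ∎

**Proposition 2.** *If $(\lambda,\mu,\nu)=(\sigma_\lambda\lambda^{\rm cl},\sigma_\mu\lambda^{\rm cl},\sigma_\nu\lambda^{\rm cl})$, then $e^{-I/2}\ge\eta/\sigma_\mu$.*

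*Proof.* Let $P$ and $Q$ be independent and uniform in the unit ball of $\mathcal H_n$. By rotation invariance, we can realize them as positive multiples of independent GUE matrices $G$ and $G'$. All four norms tend to $1$ in probability, so $\|P-G\|$ and $\|Q-G'\|$ tend to $0$ in probability. For real $x,y$, the matrix $xG+yG'$ has the law of $\sqrt{x^2+y^2}\,G$. Hence (a) and (c) give
$$\operatorname{sp}(xP+yQ)\to\sqrt{x^2+y^2}\,\lambda^{\rm cl}\quad\text{in }L^2,\text{ in probability.}$$

Put $A=\sigma_\lambda P$ and $B=tA+\eta Q$. By (3.2), the functions $\operatorname{sp}A$, $\operatorname{sp}B$ and $\operatorname{sp}(A+B)$ converge to $\lambda$, $\mu$ and $\nu$. So, for fixed $\epsilon$, with probability tending to one we have $A\in\Omega_\epsilon(\lambda)$ and $B\in K_\epsilon(A)$.

Given $A$, the matrix $B$ is uniform in a ball of radius $\eta$. By Fubini's theorem, for large $n$ some $A\in\Omega_\epsilon(\lambda)$ satisfies $\operatorname{vol}K_\epsilon(A)\ge\frac12\eta^{n^2}$. Lemmas 3 and 2 then give
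$$p_n(9\epsilon)\ge\frac12\Big(\frac\eta{\sigma_\mu+\epsilon}\Big)^{n^2},$$
and (3.1) completes the proof. ∎

## 4. Bounds on the surface tension

*Proof of Theorem 2.* Substituting $V=e^{5/4}r$ and $4\Delta^2=\sigma_\lambda^2\eta^2$ into (1.1) and the definition of $L$ gives
$$S(\lambda,\mu;\nu)-L=\Big(I+2\ln\frac\eta{r(\mu)}\Big)+2\ln\frac{\sigma_\lambda}{r(\lambda)}.$$
The first term is nonnegative by Proposition 1, and the second by Lemma 2. This proves (1.2).

For semicircular profiles, Lemma 1 gives $r(\lambda)=\sigma_\lambda$ and $r(\mu)=\sigma_\mu$. The second term is then zero, and Proposition 2 shows that the first is zero too. ∎

We now describe the test hives of [GN]. Let $f$ be either $\tau$ or $\frac14\lambda^{\rm cl}$. In both cases $f$ is continuous on $[0,1]$ and smooth on $(0,1)$, with $f(0)=\frac12$ and $f(1-x)=-f(x)$. For $s\in(0,\infty)^3$, set
$$\phi(x)=\int_0^xf,\qquad h_{s,f}(x,y)=s_0\phi(x)+s_1\phi(y-x)+s_2\phi(y).$$
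Then
$$-\nabla^2h_{s,f}=-\big(s_0f'(x),\ s_1f'(y-x),\ s_2f'(1-y)\big),\tag{4.1}$$
so $h_{s,f}$ is a hive. Its boundary profiles are
$$\lambda=(s_1+s_2)f,\qquad\mu=(s_0+s_1)f,\qquad\nu=(s_0+s_2)f.$$
For $f=\frac14\lambda^{\rm cl}$ it is the hive $h^{\rm gue}$ of [GN], and by definition
$$\Upsilon(s)=\mathcal E(h_{s,f})-S(\lambda,\mu;\nu).$$
(The indices $1$ and $2$ are interchanged in [GN], which does not matter because $\sigma$ is symmetric.)

*Proof of Theorem 3.* Heron's formula gives $\Delta^2=\|f\|^4(s_0+s_1+s_2)s_0s_1s_2$. Since $V(cf)=cV(f)$, the first inequality in (1.2) becomes
$$S(\lambda,\mu;\nu)\ge\ln V(f)-\tfrac52-\ln\big(4\|f\|^2R(s)\big).\tag{4.2}$$

Take $f=\tau$, so that $V(f)=1$ and $\|f\|^2=\frac1{12}$. The right side of (4.1) is the constant $s$. Therefore
$$\sigma(s)=\mathcal E(h_{s,\tau})\ge S(\lambda,\mu;\nu)\ge-\tfrac52-\ln\big(R(s)/3\big),$$
which is the upper bound on $e^{-\sigma(s)}$.

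Now take $f=\frac14\lambda^{\rm cl}$. By Theorem 2, (4.2) is an equality, and its right side is $-\frac54-\ln R(s)$. Under $\mathrm{Leb}_2$ on $T$, each of $x$, $y-x$ and $1-y$ has density $2(1-u)$ on $[0,1]$. Also
$$-\int_0^1 2(1-u)f'(u)\,du=2f(0)=1.$$
Thus (4.1) has mean $s$, and Jensen's inequality gives
$$\sigma(s)\le\mathcal E(h_{s,f})=\Upsilon(s)-\tfrac54-\ln R(s).$$
This is the lower bound on $e^{-\sigma(s)}$. ∎
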